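# Splitting an N=2 super Riemann surface by finding a curve in it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Barron's uniformization theorem for N=2 superconformal DeWitt super Riemann surfaces. The odd functions can be removed from the transition maps exactly when the surface contains a curve that is a graph in every chart. One explicit coordinate change straightens such a curve. One elementary gluing lemma produces the curve and also removes the soul of the even transition function. The converses follow by regluing a disc. The body may be compact or not, and the Grassmann algebra may be finite or infinite.

## 1. The theorem

### Setting

Let $\zeta_1,\zeta_2,\dots$ be $q$ Grassmann generators, where $1\le q\le\infty$. A *function* on an open subset of a Riemann surface is a formal sum $h=\sum_I h_I\zeta_I$ over the monomials $\zeta_I$, with every $h_I$ holomorphic. Its *body* is $h_B=h_\emptyset$, and its *soul* is $h-h_B$. A function of $z$ is evaluated at an even argument by Taylor expansion about the body of that argument.

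This is the setting of [B], where surfaces over $\bigwedge_*$ have coefficients in $\bigwedge_{*-2}$, so $q=*-2$. For $q=0$ there are no odd functions or souls to remove.

An N=2 superconformal map preserves each of $D^\pm=\partial_{\theta^\pm}+\theta^\mp\partial_z$ up to a factor. Written out, these are the maps

$$
\begin{aligned}
\tilde z&=f+\theta^+g^+\psi^-+\theta^-g^-\psi^++\theta^+\theta^-(\psi^+\psi^-)',\\
\tilde\theta^\pm&=\psi^\pm+\theta^\pm g^\pm\pm\theta^+\theta^-(\psi^\pm)',
\end{aligned}\tag{1}
$$

where $f,g^\pm$ are even functions of $z$, the $\psi^\pm$ are odd functions of $z$, and

$$
f'=g^+g^-+(\psi^+)'\psi^--\psi^+(\psi^-)'.\tag{2}
$$

A *surface* $M$ will mean an N=2 superconformal DeWitt super Riemann surface. It is glued from charts over an open cover $(U_\alpha)$ of a connected Riemann surface $X$, its body. The transition map $H_{\alpha\beta}$ from chart $\beta$ to chart $\alpha$ has the form (1). We write $x_\alpha$ for the induced coordinate on $U_\alpha$, and identify functions on $U_\alpha$ with functions of $x_\alpha$.

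The bodies of the $g^\pm_{\alpha\beta}$ are the transition functions of two line bundles $L_\pm$ on $X$. We call $(X,L_+,L_-)$ the *type* of $M$. If $T$ is the tangent bundle of $X$, the body of (2) gives

$$
L_+\otimes L_-\cong T,\qquad\text{so}\qquad L_\pm\cong L_\mp^{-1}\otimes T .
$$

An atlas is *split* if all its $\psi^\pm_{\alpha\beta}$ vanish, that is, if its transition maps have the form

$$
(z,\theta^+,\theta^-)\mapsto\bigl(f(z),\ \theta^+g^+(z),\ \theta^-g^-(z)\bigr),\qquad f'=g^+g^-.\tag{3}
$$

It is an *$\mathcal H$-atlas* if moreover $f=f_B$ for every transition map. A surface is superconformally equivalent to one with such transition maps exactly when it has a compatible atlas of that kind.

### Statement

**Theorem 1.** *Fix $X$ and line bundles $L_\pm$ with $L_+\otimes L_-\cong T$.*

*(a) Every surface of type $(X,L_+,L_-)$ has a split atlas if and only if $H^1(X,L^{-1}\otimes T)=0$ for both $L=L_+$ and $L=L_-$.*

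*(b) If $H^1(X,T)=0$, every surface with body $X$ that has a split atlas has an $\mathcal H$-atlas. Conversely, if $H^1(X,T)\ne0$ and $q\ge2$, some surface of type $(X,L_+,L_-)$ has a split atlas but no $\mathcal H$-atlas.*

**Corollary 2.** *Every surface with body $X$ has an $\mathcal H$-atlas if and only if $H^1(X,L^{-1}\otimes T)=0$ for every holomorphic line bundle $L$.*

*Proof.* For "if", apply (a) and then (b), whose hypothesis is the case of trivial $L$. For "only if", apply (a) with $L_+=L$. ∎

Barron's main theorem [B, Theorem 4.1] leaves $L$ unquantified. Her proof uses the two bundles $L_\pm$ of the given surface, and its last sentence also uses the trivial bundle. Theorem 1 is her theorem with $L=L_\pm$, and Corollary 2 is her first assertion with $L$ arbitrary. Section 5 shows that vanishing for just one bundle $L$ is not enough.

### Previous work

The only earlier proof of this theorem that I know is Barron's. It follows the N=1 argument of Crane and Rabin [CR]. She writes out the composition law for $(f,\psi^\pm,g^\pm)$. For each Grassmann monomial she then extracts a cocycle, changes every chart and recomputes the transition maps. This is done first for $\psi^\pm$ and then again for $f$. For necessity she observes that a general cocycle is not a coboundary, but does not construct a surface.

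The other standard approach to such statements is obstruction theory [G, LR, V]. One filters a nonabelian sheaf of automorphisms and identifies the graded pieces with sheaves of vector fields. In particular, it is known that $H^1(L_+)\oplus H^1(L_-)$ is the space of first-order odd deformations; see, for example, [Bo, §2].

### What is new

The contribution is the proof, which solves for a curve in a fixed atlas instead of improving the atlas step by step.

- It needs no composition law, automorphism sheaf or superconformal vector fields.
- In each part of the theorem the charts are changed once, by the closed formula (5). No infinite composition of coordinate changes arises when $q=\infty$.
- A single short induction, Lemma 3, serves both parts and makes no reference to superconformality.
- The same formula (5) gives surfaces that prove the converses.

Two ideas come from elsewhere. The induction is the formal part of the classical stability arguments of Frölicher–Nijenhuis [FN] and Kodaira [K]. The curve criterion, Lemma 4, is related to the description of split $1|1$ supercurves by a projection and an immersion in [RR, §§6–7]. Both lemmas are proved here directly.

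## 2. Conventions

Write $h=O(n)$ if $h_I=0$ whenever $|I|<n$. Odd functions are $O(1)$, and orders add under multiplication. If $v,w$ are even and $w-v=O(n)$ with $n\ge1$, Taylor's formula gives

$$
\begin{aligned}
h(w)-h(v)&=h_B'(v_B)(w-v)+O(n+1),\\
h(w)-h(v)&=O(n+k)\quad\text{if } h=O(k).
\end{aligned}\tag{4}
$$

We use the usual inverse function theorem: an even function $f$, or a map (1), is invertible under composition when $f_B$ is biholomorphic. Indeed, after composing with the inverse of its $\zeta$-free part, the map is $\mathrm{id}+N$ with $N=O(1)$. The iteration $G\mapsto\mathrm{id}-N\circ G$ then stabilizes in each degree to the inverse. Composites and inverses of superconformal maps are superconformal, by the definition through $D^\pm$.

We use two textbook facts about a holomorphic vector bundle $E$ on a Riemann surface.

- If $H^1(X,E)=0$, every Čech 1-cocycle on any open cover is a coboundary on that cover [F, §12].
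- On a noncompact Riemann surface, $H^1(E)=0$ [F, §§26, 30]. This is not used in Section 3.

## 3. Proof of sufficiency

### A gluing lemma

Let $E$ be a holomorphic vector bundle of rank $r$ on $X$, with transition matrices $e_{\alpha\beta}$. Fix a parity, and let *tuple* mean an $r$-tuple of $O(1)$ functions of that parity.

**Lemma 3.** *Let $\Phi_{\alpha\beta}$ map tuples to tuples on open subsets of $U_\alpha\cap U_\beta$, compatibly with restriction. Suppose that $\Phi_{\alpha\beta}\Phi_{\beta\gamma}=\Phi_{\alpha\gamma}$ and that, for all $n\geq 1$,*

$$
\Phi_{\alpha\beta}(u)-\Phi_{\alpha\beta}(v)=e_{\alpha\beta}(u-v)+O(n+1)\quad\text{whenever }u-v=O(n).\tag{$*$}
$$

*If $H^1(X,E)=0$, there are tuples $u_\alpha$ on $U_\alpha$ with $u_\alpha=\Phi_{\alpha\beta}(u_\beta)$ on all overlaps.*

*Proof.* Suppose that the errors $d_{\alpha\beta}=\Phi_{\alpha\beta}(u_\beta)-u_\alpha$ are $O(n)$. For $n=1$ this holds with $u_\alpha=0$. By $(*)$,

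$$
d_{\alpha\gamma}-d_{\alpha\beta}=\Phi_{\alpha\beta}(u_\beta+d_{\beta\gamma})-\Phi_{\alpha\beta}(u_\beta)=e_{\alpha\beta}d_{\beta\gamma}+O(n+1).
$$

So the coefficient in $d$ of each monomial of degree $n$ is an $E$-valued cocycle, and hence a coboundary. This gives tuples $b_\alpha$, homogeneous of degree $n$, with

$$
d_{\alpha\beta}=b_\alpha-e_{\alpha\beta}b_\beta+O(n+1).
$$

(If $n$ has the wrong parity, take $b_\alpha=0$.) By $(*)$, replacing $u_\alpha$ by $u_\alpha+b_\alpha$ makes the errors $O(n+1)$.

Step $n$ changes only terms of degree $n$, so the corrections sum to a tuple on each $U_\alpha$. By $(*)$, the errors of these sums are $O(n)$ for every $n$, so they vanish. ∎

### Straightening

Equation (2) does not restrict $f$ or $\psi^\pm$, because it can be solved for $g^+$. Let $w$ be an even function with $w_B=z$, and let $s=(s^+,s^-)$ be a pair of odd functions. Define $K[w,s]$ to be the map (1) with

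$$
f=w,\qquad \psi^\pm=s^\pm,\qquad g^-=1,\qquad g^+=w'-(s^+)'s^-+s^+(s^-)'.\tag{5}
$$

It is superconformal and invertible, and it sends $(z,0,0)$ to $(w(z),s(z))$.

The *graph* of $s$ is the set $\{\theta^\pm=s^\pm(z)\}$. Transition maps take graphs to graphs. To see this, write

$$
H(z,s(z))=(F_s(z),S_s(z)).
$$

The function $F_s$ has body $f_B$, so it is invertible. The image of the graph of $s$ is therefore the graph of

$$
\Phi(s)=S_s\circ F_s^{-1}.\tag{6}
$$

A *curve* in $M$ is a subset that is a graph in every chart. By (6), it suffices to check this in one atlas.

**Lemma 4.** *A surface has a split atlas if and only if it contains a curve.*

*Proof.* The map (1) sends $(z,0,0)$ to $(f,\psi^+,\psi^-)$. So an atlas is split exactly when its transition maps preserve the locus $\theta^+=\theta^-=0$. In that case these loci glue to a curve.

Conversely, suppose a curve is the graph of $s_\alpha$ in chart $\alpha$. Compose that chart with $K[z,s_\alpha]^{-1}$. The curve is now $\theta^+=\theta^-=0$ in every chart, so the new atlas is split. ∎

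### Sufficiency in (a)

Take $E=L_+\oplus L_-$, with transition matrices $e=\operatorname{diag}(g_B^+,g_B^-)$. The hypothesis says that $H^1(X,E)=0$. Let $\Phi_{\alpha\beta}$ be the map (6) for $H_{\alpha\beta}$. These maps describe images of subsets, so $\Phi_{\alpha\beta}\Phi_{\beta\gamma}=\Phi_{\alpha\gamma}$.

To check $(*)$, let $s-t=O(n)$. Every term of (1) that contains a $\theta$, other than $\theta^\pm g^\pm$, also contains an odd function, which is $O(1)$. Hence

$$
F_s-F_t=O(n+1),\qquad S_s-S_t=e(s-t)+O(n+1).
$$

Since $\Phi(s)\circ F_s=S_s$ and $\Phi(t)\circ F_t=S_t$, (4) gives

$$
\bigl(\Phi(s)-\Phi(t)\bigr)\circ F_s=e(s-t)+O(n+1).
$$

Compose with $F_s^{-1}$. The right side is $O(n)$, so by (4) we may replace $F_s^{-1}$ there by its body $f_B^{-1}$. Composition with $f_B^{-1}$ only rewrites a function on $X$ in the coordinate $x_\alpha$ instead of $x_\beta$. This proves $(*)$.

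Lemma 3 now gives a curve, and Lemma 4 gives a split atlas. ∎

### Sufficiency in (b)

In a split atlas, $f_{\alpha\beta}\circ f_{\beta\gamma}=f_{\alpha\gamma}$. For even $u=O(1)$ put

$$
\Phi_{\alpha\beta}(u)=f_{\alpha\beta}(x_\beta+u)-x_\alpha.\tag{7}
$$

Then $\Phi_{\alpha\beta}\Phi_{\beta\gamma}=\Phi_{\alpha\gamma}$, and the first line of (4) is $(*)$ with $E=T$. Lemma 3 gives functions $w_\alpha=x_\alpha+u_\alpha$ which, written in local coordinates, satisfy

$$
f_{\alpha\beta}\circ w_\beta=w_\alpha\circ(f_{\alpha\beta})_B .
$$

Compose chart $\alpha$ with $K[w_\alpha,0]^{-1}$. This map has the form (3), so the atlas stays split. Its even transition functions become

$$
w_\alpha^{-1}\circ f_{\alpha\beta}\circ w_\beta=(f_{\alpha\beta})_B,
$$

so it is an $\mathcal H$-atlas. ∎

## 4. Proof of the converses

We treat both parts together. For (a), put $E=L_+\oplus L_-$ and $\varepsilon=\zeta_1$, and let $\Phi$ be as in (6). For (b), put $E=T$ and $\varepsilon=\zeta_1\zeta_2$, and let $\Phi$ be as in (7). In both cases we verified $(*)$ without using any cohomological hypothesis.

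Suppose that $H^1(X,E)\ne0$. Choose a coordinate disc $U_0$ around a point $p$. Since $H^1(U_0,E)=H^1(X\setminus p,E)=0$, the Mayer–Vietoris sequence gives a section $c$ of $E$ over $U_0\setminus p$ such that

$$
c\notin H^0(U_0,E)+H^0(X\setminus p,E).\tag{8}
$$

Cover $X\setminus p$ by coordinate discs $U_\beta\subset X\setminus p$, with $\beta\ne0$. Let $f_{\alpha\beta}$ and $g^+_{\alpha\beta}$ be complex transition functions for $X$ and $L_+$, and put $g^-_{\alpha\beta}=f'_{\alpha\beta}/g^+_{\alpha\beta}$. Then (3) defines a surface of the given type.

Write $c$ in chart $0$, and reglue that chart by replacing each $H_{0\beta}$, $\beta\neq0$, with $A\circ H_{0\beta}$, where

$$
A=K[z,\varepsilon c]\ \text{ for (a)},\qquad A=K[z+\varepsilon c,0]\ \text{ for (b)}.
$$

Over $X\setminus p$ this is only a change of chart, so the cocycle condition still holds. The new surface $M$ has the same type, and in case (b) its atlas is still split. For $\alpha,\beta\ne0$ we have

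$$
\Phi_{0\beta}(0)=\varepsilon c,\qquad \Phi_{\alpha\beta}(0)=0 .
$$

**The equations $u_\alpha=\Phi_{\alpha\beta}(u_\beta)$ have no solution.** Let $k$ be the degree of $\varepsilon$. By parity any solution is $O(k)$, so $(*)$ gives

$$
u_\alpha=\Phi_{\alpha\beta}(0)+e_{\alpha\beta}u_\beta+O(k+1).
$$

Let $v_\alpha$ be the coefficient of $\varepsilon$ in $u_\alpha$. The $v_\beta$ with $\beta\ne0$ then form a section $v$ of $E$ over $X\setminus p$, and $c=v_0-v$. This contradicts (8).

In case (a), it follows that $M$ contains no curve. By Lemma 4 it has no split atlas.

In case (b), suppose that $M$ had an $\mathcal H$-atlas. Its transition maps preserve the set of points $(x,0,0)$ with $x$ complex, so these points form a section of $M\to X$. In our chart $\alpha$, the even coordinate of this section is a function $x_\alpha+u_\alpha$ with $u_\alpha=O(1)$. Our atlas is split, so

$$
x_\alpha+u_\alpha=f_{\alpha\beta}(x_\beta+u_\beta).
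$$

This is a solution of the equations above, which is impossible. Theorem 1 is proved. ∎

## 5. Remarks

**When the hypothesis holds.** The condition in Theorem 1(a) always holds if $X$ is noncompact. If $X$ is compact of genus $\gamma$, the condition forces $\deg L_\pm\ge\gamma-1$ by Riemann–Roch. The two degrees sum to $2-2\gamma$, so $\gamma\le1$. By Serre duality the condition holds in exactly two compact cases:

- $X$ is the sphere and $-1\le\deg L_+\le3$;
- $X$ is a torus and $L_+$ is nontrivial of degree $0$.

In the torus case every surface of that type has a split atlas. But $H^1(X,T)\neq0$, so for $q\ge2$ some have no $\mathcal H$-atlas. This is why Theorem 1 separates the two conclusions, which the wording of [B, Theorem 4.1] treats as interchangeable.

**Both bundles are needed.** Glue two superplanes by the map (1) with

$$
f=1/z,\qquad g^+=z^2,\qquad g^-=-z^{-4},\qquad \psi^+=\zeta_1z,\qquad \psi^-=0 .
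$$

The body is the sphere and $L_+=\mathcal O(-2)$, so $H^1(X,L_+^{-1}\otimes T)=0$. If there were a curve, the $\zeta_1$-coefficients of $s^+$ in the two charts would be entire functions $a,b$ with

$$
a(1/z)=z+z^2b(z).
$$

Comparing coefficients of $z$ shows that this is impossible, so the surface has no split atlas.

In particular, the assertion of [B, Theorem 5.4] that every surface over the sphere is equivalent to a split one needs the degree restriction above. The failure of first-order rigidity for genus-zero supercurves is known; see [OV, §4].

**N=1 superanalytic surfaces.** The correspondence of Dolgikh, Rosly and Schwarz [DRS] sends the invertible map (1) to

$$
(z,\theta)\mapsto\bigl(f+\psi^+\psi^-+2\theta g^+\psi^-,\ \psi^++\theta g^+\bigr).
$$

It is a composition-preserving bijection onto the invertible N=1 superanalytic maps with the same coefficient algebra. It takes (3) to $(f,\theta g^+)$. Theorem 1 and Corollary 2 therefore hold for N=1 superanalytic surfaces as well, which gives [B, Corollary 4.2] with the same readings of $L$.
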